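\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[A short route to Brownian Boost]{A short route from tug-of-war to Brownian Boost:\\ martingales and two conserved quantities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dynamic contests, Markov-perfect equilibria, scaling limits, tug-of-war, Tullock contests.}

\begin{abstract}
Hammond determined the time-invariant equilibria of the stochastic differential game Brownian Boost. He classified the equilibria of a family of tug-of-war games on~$\Z$, and showed that they converge to explicit solutions of a pair of ODE. We give a short, self-contained proof of both steps. The classification follows from a dichotomy at a single site and martingale convergence. The ODE pair has two conserved quantities, which the discrete equilibria conserve up to a second-order error at each site. Summing these errors gives the scaling limit, with estimates that hold on the whole line and have absolute constants.
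\end{abstract}

\maketitle

\section*{Preface}

In Brownian Boost, Maxine and Mina compete to steer a diffusing counter. When they spend money at rates $a$ and $b$, it moves according to
\[
 {\rm d}X_s=\frac{a^\rho-b^\rho}{a^\rho+b^\rho}\dd s+{\rm d}W_s ,
\]
where $W$ is standard Brownian motion and $\rho\in(0,1]$. Maxine collects a prize if $X\to\infty$, and Mina does if $X\to-\infty$. Neither recovers what she has spent.

Hammond~\cite{BB} introduced this game and gave it a rigorous meaning as a limit of discrete games. We use the same interpretation, and prove his description of its equilibria by a shorter argument. The useful variable is $t=\log(a/b)$. In terms of it, and up to a shift of space and a change of currency, the equilibrium stakes at the location $u$ are given by
\[
 u=\frac{\rho t+\sinh\rho t}{4\rho^2},\qquad
 (a,b)=\frac{\exp\{-\cosh(\rho t)/(2\rho^2)\}}{\cosh^2(\rho t/2)}\,\big(e^{t/2},e^{-t/2}\big).
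\]

\section{Introduction}

The principal result of~\cite{BB} is its Theorem~1.18, on the high-noise limit of stakes and gameplay. Theorems~1.3, 1.11 and~1.15 there show that this limit accounts for all the discrete time-invariant equilibria and for all the positive ODE solutions. We prove these four results, as Theorems~\ref{t.limit}, \ref{t.nash}, \ref{t.explicit} and~\ref{t.ode} respectively. One error term in the statement of \cite[Theorem~1.18]{BB} needs a logarithmic correction, which we explain after Theorem~\ref{t.limit}.

\subsection{Signposts for the proof}

To our knowledge, the only earlier proof is the one in~\cite{BB}. It builds on~\cite{LP}, where one of the discrete games was solved. Our proof departs from it in three places.

{\em From equilibrium to equations.} In \cite[Sections~4.1--4.4]{BB}, escape of the counter and monotonicity of the payoffs are proved first, by means of several families of deviations and monotone couplings. The boundary values are then identified using the sharp asymptotics of \cite[Theorem~1.22]{BB}. We begin with a single site, assuming no monotonicity. Either both players stake there, and Maxine's payoff strictly increases across both incident edges; or neither stakes, and it strictly increases across neither. Neighbouring sites share an edge, so all sites are of one kind. Escape and the boundary values then follow from martingale convergence.

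{\em From equations to equilibrium.} The argument of \cite[Section~4.5]{BB} truncates the game in space and time, uses a backward induction from~\cite{LP}, and modifies those deviations under which the counter may fail to escape. We apply Fatou's lemma to one supermartingale, which treats all deviations at once.

{\em From the discrete to the continuum.} In \cite[Chapter~6]{BB}, the orbit of a map is compared with a flow by an induction whose error bound grows exponentially in space, and products along the orbit are then approximated by exponentials of integrals. We check instead that the two conserved quantities of the ODE are almost conserved from one site to the next. The errors add, and no stability estimate is needed.

\subsection{Tug of war: earlier work and borrowed ideas}

Tug-of-war with costly effort goes back to Harris and Vickers~\cite{HV}. A continuous-time version was studied by Moscarini and Smith~\cite{MS}. The random-turn games of Peres, Schramm, Sheffield and Wilson~\cite{PSSW} began a separate literature in probability and PDE; both strands are surveyed in~\cite{BB}.

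The games and statements below are Hammond's. So are the reduction to a one-dimensional map, the use of role reversal, and the observation that an unopposed stake can be lowered at no loss. Our function $H$ appears in another coordinate in \cite[Section~5.2]{BB}, where it is used to study the limiting ODE.

The equilibrium of a single Tullock contest is well known~\cite{Nti,MY}. Symmetric equilibria on finite gameboards are treated in~\cite{KST,ET,DFLW}. In particular, Deng, Fu, Li and Wu \cite[Section~3.2]{DFLW} work with the ratio of the two players' gains from winning a turn. Our recursion~\eqref{e.recursion} is the logarithmic form of their recursion, without the symmetry assumption.

Two general devices are also borrowed. Verifying optimality with a supermartingale is standard in gambling theory and stochastic control~\cite{DS}. Choosing a coordinate in which a map is close to a translation is the classical idea behind Abel's equation in iteration theory.

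\subsection{The Trail of Lost Pennies}

Let $\kappa\in(0,1]$ and $\rho>0$. In the game ${\rm TLP}(\kappa,\rho)$, a counter $X_0,X_1,\dots$ moves on~$\Z$. At each turn, Maxine and Mina stake $a,b\geq0$. The counter then steps one unit right with probability
\[
 \pi(a,b)=\frac{1-\kappa}{2}+\frac{\kappa\,a^\rho}{a^\rho+b^\rho},\qquad \pi(0,0)=\frac12,
\]
and one unit left otherwise. A strategy assigns a stake to each finite history of the counter. It is {\em time-invariant} if the stake depends only on the present site. A time-invariant pair is thus given by sequences $(a_i)$ and $(b_i)$ indexed by $\Z$.

Fix real numbers $m_*<m_{-\infty}<m_\infty$ and $n_*<n_\infty<n_{-\infty}$. The terminal payments $(T_+,T_-)$ to Maxine and Mina are $(m_\infty,n_\infty)$ on $E_+=\{X_k\to\infty\}$; they are $(m_{-\infty},n_{-\infty})$ on $E_-=\{X_k\to-\infty\}$; and they are $(m_*,n_*)$ if the {\em escape} event $E_+\cup E_-$ fails. The net receipts are $P_\pm=T_\pm-C_\pm$, where $C_\pm\in[0,\infty]$ is the sum of the player's stakes. A strategy pair is a {\em Nash equilibrium} if, from every starting site, neither player can increase her mean net receipt by switching to any other strategy, time-invariant or not.

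For real sequences $m$ and $n$, write
\[
 x_i=m_i-m_{i-1},\quad y_i=n_{i-1}-n_i,\quad M_i=x_i+x_{i+1},\quad N_i=y_i+y_{i+1}.
\]

\begin{definition}
An {\em ABMN solution} is a sequence $(a,b,m,n):\Z\to(0,\infty)^2\times\R^2$ that satisfies, for each $i\in\Z$ and with $\pi_i=\pi(a_i,b_i)$,
\begin{gather}
 m_i+a_i=\pi_im_{i+1}+(1-\pi_i)m_{i-1},\qquad n_i+b_i=\pi_in_{i+1}+(1-\pi_i)n_{i-1},\label{e.balance}\\
 (a_i^\rho+b_i^\rho)^2=\kappa\rho\,a_i^{\rho-1}b_i^\rho M_i=\kappa\rho\,a_i^\rho b_i^{\rho-1}N_i.\label{e.critical}
\end{gather}
Its {\em boundary data} are the limits of $m_i$ and $n_i$ as $i\to\pm\infty$.
\end{definition}

\begin{theorem}\label{t.nash}
Let $(\kappa,\rho)\in(0,1]^2$.
\begin{enumerate}
\item Let $(a,b)$ be a time-invariant Nash equilibrium, and let $m_i$ and $n_i$ be the means of $P_+$ and $P_-$ for play from $i$. Then $(a,b,m,n)$ is an ABMN solution with boundary data $(m_{-\infty},m_\infty,n_{-\infty},n_\infty)$.
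\item If $(a,b,m,n)$ is an ABMN solution with these boundary data, then $(a,b)$ is a Nash equilibrium, with mean net receipts $m$ and $n$.
\end{enumerate}
\end{theorem}

To describe the solutions, we use the following functions of $t\in\R$:
\begin{gather*}
 r(t)=\tanh(\rho t/2),\qquad w=r'=\tfrac\rho2(1-r^2),\qquad h=r-w,\\
 F(t)=\frac{1-\kappa h(t)}{1+\kappa h(t)},\qquad
 A(t)=\log\Big(1+\frac{2\kappa w(t)}{1+\kappa h(t)}\Big),\qquad L(t)=t-A(t).
\end{gather*}
Here $r$ is odd, $w$ is even and positive, $w'=-\rho rw$, and $h(t)\to\pm1$ as $t\to\pm\infty$. The functions $r$ and $w$ arise because, for any $a,b>0$,
\begin{equation}\label{e.rw}
 r(t)=\frac{a^\rho-b^\rho}{a^\rho+b^\rho}\quad\text{and}\quad w(t)=\frac{2\rho\,a^\rho b^\rho}{(a^\rho+b^\rho)^2}\qquad\text{when }t=\log(a/b).
\end{equation}

\begin{theorem}\label{t.explicit}
Let $\kappa\in(0,1]$ and $\rho>0$ satisfy $\kappa\rho^2\leq1$.
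\begin{enumerate}
\item The map $L$ is an increasing bijection of $\R$. Hence so is $\sigma(t):=L^{-1}(-L(-t))$.
\item For each $\xi>0$, exactly one ABMN solution has $x_0=\kappa$, $y_0=\kappa\xi$ and $m_{-\infty}=n_\infty=0$. This {\em default} solution is given by $t_0=L^{-1}(-\log\xi)$ and, for $i\in\Z$,
\begin{gather}
 t_{i+1}=\sigma(t_i),\qquad x_{i+1}=F(t_i)\,x_i,\qquad y_i=F(-t_i)\,y_{i+1},\label{e.products}\\
 m_i=\sum_{j\leq i}x_j,\qquad n_i=\sum_{j>i}y_j,\qquad (a_i,b_i)=\tfrac\kappa2\,w(t_i)\,(M_i,N_i).\nonumber
\end{gather}
\item The ABMN solutions are precisely the sequences obtained from default solutions by multiplying by a positive constant and adding constants to $m$ and $n$. In particular, their boundary data are finite.
\end{enumerate}
\end{theorem}

These are the product formulas of~\cite{BB}, in whose notation $\beta=e^{-t}$, $\phi_0=e^{-L(t)}$, $\phi_1=e^{L(-t)}$, $c-1=F(t)$ and $d-1=1/F(-t)$.

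The {\em battlefield index} of a solution is the integer $k$ for which $y_k/x_k\in\big(\frac{2-\kappa\rho}{2+\kappa\rho},\frac{2+\kappa\rho}{2-\kappa\rho}\big]$. We will see in~\eqref{e.battlefield} that it is the leftmost site at which Maxine stakes at least as much as Mina.

\subsection{The ODE pair and the high-noise limit}

The Brownian Boost ODE pair, for differentiable $f,g:\R\to(0,\infty)$, is
\begin{equation}\label{e.ode}
\begin{aligned}
 2\rho f^{1+\rho}g^\rho&=(f^{2\rho}-g^{2\rho})f+\tfrac12f'(f^\rho+g^\rho)^2,\\
 2\rho f^\rho g^{1+\rho}&=-(f^{2\rho}-g^{2\rho})g-\tfrac12g'(f^\rho+g^\rho)^2.
\end{aligned}
\end{equation}
We recall from~\cite{BB} the functions in terms of which it is solved.

\begin{definition}\label{d.fg}
For $\rho,\xi>0$, let $S=S_\rho(\xi,\cdot)$ solve $S'=-8\rho S^{1+\rho}/(1+S^\rho)^2$ with $S(0)=\xi$. With $J=S^\rho$, set
\begin{align*}
 f_\rho(\xi,u)&=\exp\bigg\{2\int_0^u\Big(1-\frac{2(1+(1-\rho)J(s))}{(1+J(s))^2}\Big)\dd s\bigg\},\\
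 g_\rho(\xi,u)&=\xi\exp\bigg\{-2\int_0^u\Big(1-\frac{2((1-\rho)J(s)+J(s)^2)}{(1+J(s))^2}\Big)\dd s\bigg\}.
\end{align*}
The stake profiles and the drift are
\[
 (a_\rho,b_\rho)=\frac{2\rho f_\rho^\rho g_\rho^\rho}{(f_\rho^\rho+g_\rho^\rho)^2}\,(f_\rho,g_\rho),\qquad
 R_\rho(u)=\frac{1-S_\rho(1,u)^\rho}{1+S_\rho(1,u)^\rho}.
\]
\end{definition}

The two conserved quantities are built from
\begin{equation}\label{e.HG}
 H(t)=\frac{\rho t+\sinh\rho t}{4\rho^2},\quad G(t)=\frac t2-\frac{\cosh\rho t}{2\rho^2},
 \qquad\text{for which}\quad H'=\frac1{4w},\quad G'=-2hH'.
\end{equation}
The derivatives follow from $1/w=(1+\cosh\rho t)/\rho$ and $r/w=(\sinh\rho t)/\rho$. Note that $H$ is an odd increasing bijection of $\R$.

\begin{theorem}\label{t.ode}
Let $\rho,\xi>0$.
\begin{enumerate}
\item The pair $(f,g)=(f_\rho(\xi,\cdot),g_\rho(\xi,\cdot))$ is the unique solution of~\eqref{e.ode} with $f(0)=1$ and $g(0)=\xi$. It satisfies $g=f\,S_\rho(\xi,\cdot)$.
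\item Put $v=H(\log\xi)$ and $\theta(u)=H^{-1}(u-v)$. Then
\[
 S_\rho(\xi,\cdot)=e^{-\theta},\quad f=e^{G(\theta)-G(\theta(0))},\quad g=e^{G(-\theta)-G(\theta(0))},\quad (a_\rho,b_\rho)=w(\theta)\,(f,g).
\]
\item Both $f(u)$ and $g(u)$ equal $e^{-(2+o(1))|u|}$ as $|u|\to\infty$, and $\int_\R f=\int_\R g$.
\end{enumerate}
\end{theorem}

We now state the main result. Throughout, the constant implied by an unsubscripted $O(\cdot)$ is absolute.

\begin{theorem}\label{t.limit}
Let $\rho\in(0,1]$.
\begin{enumerate}
\item Let $\kappa\in(0,1/2]$, $\xi>0$, $u\in\R$ and $i=\lfloor u/\kappa\rfloor$. For the default solution indexed by $\xi$, each of the ratios
\[
 \frac{\kappa^{-2}a_i}{a_\rho(\xi,u)},\qquad\frac{\kappa^{-2}b_i}{b_\rho(\xi,u)},\qquad
 \frac{\kappa^{-1}x_i}{f_\rho(\xi,u)},\qquad\frac{\kappa^{-1}y_i}{g_\rho(\xi,u)}
\]
equals $\exp\{O(\kappa(1+|u|))\}$. Moreover, $m_i\to\int_{-\infty}^uf_\rho(\xi,\cdot)$ and $n_i\to\int_u^\infty g_\rho(\xi,\cdot)$ as $\kappa\searrow0$ with $\rho$, $\xi$ and $u$ fixed.
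\item Let $z\in\R$. For each $\kappa$, let $X$ be the counter, started at $\lfloor z/\kappa\rfloor$, under any time-invariant Nash equilibrium of ${\rm TLP}(\kappa,\rho)$ with battlefield index zero. Interpolate $X$ linearly. As $\kappa\searrow0$, the process $s\mapsto\kappa X_{s/\kappa^2}$ converges weakly, for the topology of uniform convergence on compact intervals, to the unique solution of
\[
 {\rm d}Z_s=R_\rho(Z_s)\dd s+{\rm d}W_s,\qquad Z_0=z.
\]
\item The drift $R_\rho:\R\to(-1,1)$ is odd, satisfies $R_\rho(u)=R_1(\rho^2u)$, and has the expansion
\[
 R_\rho(u)=1-\frac1{4\rho^2u}-\frac{\log u}{16\rho^4u^2}+O_\rho(u^{-2})\qquad\text{as }u\to\infty.
\]
\end{enumerate}
\end{theorem}

{\em Remarks: (1).} For bounded $u$, the ratios in the first part are $1+O(\kappa)$, uniformly in $\rho$ and $\xi$. This contains \cite[Theorem~1.18(1)]{BB}. The convergence of $m$ and $n$ shows that $f_\rho$ and $-g_\rho$ are the derivatives of the limiting payoffs.

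{\em (2).} In \cite[Theorem~1.18(2)]{BB}, the expansion of $R_\rho$ is printed with error $O(u^{-2})$ and without the logarithmic term. The third part shows that this term cannot be omitted.

\subsection{Discouragement}

By Theorem~\ref{t.ode}(3), the two prizes in any Brownian Boost equilibrium are equal. The discrete prize ratio is the {\em Mina margin} $\sum_iy_i/\sum_ix_i$. Its supremum over ABMN solutions is denoted by $\lambda_{\max}(\kappa,\rho)$. In \cite[Theorem~1.23]{BB}, $\lambda_{\max}-1$ is bounded by $C\kappa^\eta$ for small $\kappa$ and some $\eta\in(0,1)$. A short supplement to our proof gives a better bound.

\begin{theorem}\label{t.margin}
For $\kappa\in(0,1/2]$ and $\rho\in(0,1]$, we have $1\leq\lambda_{\max}(\kappa,\rho)\leq1+O(\kappa\rho)$.
\end{theorem}

\subsection{Structure of the article}

Part~\ref{p.one} solves the ABMN system and proves its equivalence with Nash equilibrium. Part~\ref{p.two} solves the ODE pair and takes the limit. No result of \cite{BB} or~\cite{LP} is assumed. Beyond calculus and basic facts on integration and random walk, we use three standard results~\cite{Durrett}.
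\begin{itemize}
\item {\em Martingale convergence.} A bounded submartingale converges almost surely. If $\mathcal F_k\uparrow\mathcal F$ and $P$ is integrable and $\mathcal F$-measurable, then $\E[P\mid\mathcal F_k]\to P$ almost surely.
\item {\em Doob's inequality.} A martingale $Q$ satisfies $\E\max_{j\leq k}Q_j^2\leq4\,\E\,Q_k^2$.
\item {\em Donsker's theorem.} If $B$ is linearly interpolated simple symmetric random walk from zero, then $s\mapsto\kappa B_{s/\kappa^2}$ converges weakly to $W$ as $\kappa\searrow0$.
\end{itemize}

\part{The Discrete Games}\label{p.one}

\section{Solving the ABMN system}

In this section, $\kappa\leq1$ and $\kappa\rho^2\leq1$. Then $\kappa\rho\leq1$, so that
\[
 1+\kappa h\geq1-|r|-\tfrac12(1-r^2)=\tfrac12(1-|r|)^2>0.
\]
Since also $h<r<1$, we have $|\kappa h|<1$. Thus $F$ and $A$ are well defined and positive.

\begin{lemma}\label{l.site}
Fix $i\in\Z$. Equations \eqref{e.balance} and~\eqref{e.critical} hold at $i$, with $a_i,b_i>0$, if and only if $M_i,N_i>0$ and, with $t_i=\log(M_i/N_i)$,
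\begin{equation}\label{e.site}
\begin{aligned}
 a_i&=\tfrac\kappa2w(t_i)M_i,&\quad x_i&=\tfrac12\big(1+\kappa h(t_i)\big)M_i,&\quad x_{i+1}&=\tfrac12\big(1-\kappa h(t_i)\big)M_i,\\
 b_i&=\tfrac\kappa2w(t_i)N_i,& y_i&=\tfrac12\big(1-\kappa h(-t_i)\big)N_i,& y_{i+1}&=\tfrac12\big(1+\kappa h(-t_i)\big)N_i.
\end{aligned}
\end{equation}
In this case, $x_i$, $x_{i+1}$, $y_i$ and $y_{i+1}$ are positive.
\end{lemma}

{\bf Proof.} Either set of conditions implies that $M_i,N_i>0$ and $a_i/b_i=M_i/N_i$. Given this, \eqref{e.rw} shows that $\pi_i=\frac12(1+\kappa r(t_i))$ and that \eqref{e.critical} is the first column of~\eqref{e.site}. Equations~\eqref{e.balance} say that $x_i=\pi_iM_i-a_i$ and $y_i=\pi_iN_i+b_i$. This is the second column, because $h(-t)=-r(t)-w(t)$. The third column follows by subtracting the second from $(M_i,N_i)$. Positivity holds since $|\kappa h|<1$. \qed

{\bf Proof of Theorem~\ref{t.explicit}: (1).} Put $p=1+\kappa r$. Then $0<p'<p$ and $p''=-\rho rp'$, while
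\[
 L=t+\log\frac{p-p'}{p+p'},\qquad L'=\frac{p^2-2pp''+(p')^2}{p^2-(p')^2}.
\]
If $\rho|r|\leq1$, as is always the case for $\rho\leq1$, the last numerator is at least $(p-p')^2>0$. Otherwise $r^2>\kappa$, so that $p>1-r^2\geq2|p''|$, and the numerator is again positive. Finally, $L(t)<t$ for all $t$, and $A(t)\to0$ as $t\to\infty$. So $L$ is onto.

{\bf (2,3).} Regard the second and third columns of~\eqref{e.site} as maps sending $(M_i,N_i)\in(0,\infty)^2$ to $(x_i,y_i)$ and to $(x_{i+1},y_{i+1})$. These maps are homogeneous of degree one, they sum to the identity, and they satisfy
\begin{equation}\label{e.edges}
 \log(x_i/y_i)=L(t_i),\qquad\log(x_{i+1}/y_{i+1})=-L(-t_i).
\end{equation}
By the first part, both are bijections of $(0,\infty)^2$. Hence each $(x_0,y_0)\in(0,\infty)^2$ extends uniquely, one site at a time in each direction, to a solution of~\eqref{e.site} on~$\Z$. The extension satisfies~\eqref{e.products}, and it scales linearly with $(x_0,y_0)$. It determines $m$ and $n$ up to additive constants.

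It remains to see that $x$ and $y$ are summable. The relation $t_{i+1}=\sigma(t_i)$ may be written
\begin{equation}\label{e.recursion}
 t_{i+1}-t_i=A(t_{i+1})+A(-t_i).
\end{equation}
Since $A$ is positive and continuous, $t_i$ is strictly increasing and has no finite limit in either direction. Thus $t_i\to\pm\infty$ as $i\to\pm\infty$. As $t\to\infty$, both $F(t)$ and $1/F(-t)$ tend to $\frac{1-\kappa}{1+\kappa}<1$. By~\eqref{e.products} and the ratio test, all four tails of $x$ and $y$ are summable. \qed

Since $L(0)=\log\frac{2-\kappa\rho}{2+\kappa\rho}$, the condition defining the battlefield index $k$ is $L(0)\leq\log(x_k/y_k)<-L(0)$. By~\eqref{e.edges}, this is equivalent to
\begin{equation}\label{e.battlefield}
 t_{k-1}<0\leq t_k ,
\end{equation}
which holds for exactly one $k$.

\section{Nash equilibria via martingales}

Now let $(\kappa,\rho)\in(0,1]^2$. We write $m(X_k)$ for $m_{X_k}$, and likewise for the other sequences.

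\subsection{A single turn}

Given $M,N\in\R$ of any sign, call $(a,b)\in[0,\infty)^2$ a {\em one-turn equilibrium} if, over $z\geq0$,
\[
 a\text{ maximizes }\pi(z,b)M-z\qquad\text{and}\qquad b\text{ maximizes }-\pi(a,z)N-z.
\]
When $(M,N)=(M_i,N_i)$, these are, up to additive constants, the mean receipts from one turn at $i$ followed by payment of $m$ and $n$ at the site reached.

\begin{lemma}\label{l.turn}
\leavevmode
\begin{enumerate}
\item In a one-turn equilibrium, either $a,b>0$, or else $a=b=0$ and $M\leq0$.
\item A pair $a,b>0$ is a one-turn equilibrium if and only if $(a,b,M,N)$ satisfies~\eqref{e.critical}.
\end{enumerate}
\end{lemma}

{\bf Proof: (1).} If $b=0$, Maxine's function equals $\frac{1+\kappa}2M-z$ for $z>0$ and $\frac12M$ for $z=0$. No positive $z$ maximizes it, and $z=0$ does so only if $M\leq0$. In the same way, $a=0$ forces $b=0$.

{\bf (2).} Equations~\eqref{e.critical} say that the two functions have zero derivative at $a$ and $b$, so they are necessary. They imply that $M,N>0$. Both functions are then concave, since $z\mapsto z^\rho/(z^\rho+c)$ is concave for $c>0$ and $\rho\leq1$. So the equations are also sufficient. \qed

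Both implications in Theorem~\ref{t.nash} use the following remark:
\begin{equation}\label{e.escape}
 \text{if $m$ is strictly increasing and $m(X_k)$ converges in $\R$, then the counter escapes.}
\end{equation}
Indeed, each visit to $i$ is followed by a change in $m(X_k)$ of size at least $\min\{x_i,x_{i+1}\}$. So each site is visited finitely often. For a nearest-neighbour path, this means that $E_+$ or $E_-$ occurs.

\subsection{From equilibrium to equations}\leavevmode

{\bf Proof of Theorem~\ref{t.nash}(1).} Maxine may always stake zero, so $m_*\leq m_i\leq m_\infty$. In particular, $P_+$ is integrable from every starting site, and likewise so is $P_-$. Conditioning on the first turn gives~\eqref{e.balance}. Either player may alter her first stake alone, so $(a_i,b_i)$ is a one-turn equilibrium for $(M_i,N_i)$. By Lemma~\ref{l.turn}, each site $i$ is of one of two kinds.
\begin{itemize}
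\item {\em Active:} $a_i,b_i>0$ and \eqref{e.critical} holds. Then $x_i,x_{i+1}>0$ by Lemma~\ref{l.site}.
\item {\em Idle:} $a_i=b_i=0$ and $M_i\leq0$. Then $x_i=x_{i+1}=M_i/2\leq0$ by~\eqref{e.balance}.
\end{itemize}
The sign of $x_{i+1}$ shows that $i$ and $i+1$ are of the same kind. So all sites are active, or all are idle.

Suppose that all are idle. The counter is then a simple symmetric random walk, which is recurrent, so Maxine receives $m_*$. If instead she stakes $\epsilon2^{-k}$ at turn $k\geq1$, each step is to the right with probability $\frac{1+\kappa}2$, and she receives $m_\infty-\epsilon$. This is better when $\epsilon>0$ is small. Hence all sites are active. So $(a,b,m,n)$ is an ABMN solution, with $m$ strictly increasing and $n$ strictly decreasing.

To find the boundary data, start play at zero. By the Markov property and martingale convergence,
\[
 m(X_k)-\sum_{j<k}a(X_j)=\E[P_+\mid X_0,\dots,X_k]\longrightarrow T_+-C_+\qquad\text{almost surely}.
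\]
Thus $m(X_k)\to T_+$, and similarly $n(X_k)\to T_-$. By~\eqref{e.escape}, escape is almost sure. Moreover, if $E_\pm$ has positive probability, then $(m_i,n_i)\to(m_{\pm\infty},n_{\pm\infty})$ as $i\to\pm\infty$.

If $E_+$ had probability one, we would have $n_0\leq\E\,T_-=n_\infty=\lim_{i\to\infty}n_i<n_0$, which is absurd. The same argument with $m$ shows that $E_-$ does not have probability one. So both events have positive probability, and all four limits are as claimed. \qed

\subsection{From equations to equilibrium}\leavevmode

{\bf Proof of Theorem~\ref{t.nash}(2).} By symmetry, it suffices to treat Maxine. By Lemma~\ref{l.site}, $m$ is strictly increasing, so it takes values in $(m_{-\infty},m_\infty)$. Let play start at $\ell$, with Mina following $b$. Let Maxine use any strategy, and write $z_j$ for her stake when the history is $X_0,\dots,X_j$. Each $z_j$ takes finitely many values. By Lemma~\ref{l.turn}(2) and~\eqref{e.balance}, $m(X_k)-\sum_{j<k}z_j$ is a supermartingale. Thus
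\begin{equation}\label{e.super}
 \E\,m(X_k)\leq m_\ell+\E\sum_{j<k}z_j .
\end{equation}
On every path, $T_+\leq\liminf_km(X_k)$: there is equality if the counter escapes, and otherwise $T_+=m_*<m_{-\infty}$. Fatou's lemma now gives $\E\,T_+\leq m_\ell+\E\,C_+$. That is, $\E\,P_+\leq m_\ell$.

If Maxine follows $a$, the supermartingale is a martingale and~\eqref{e.super} is an equality. Then $m(X_k)$ is a bounded submartingale, so it converges almost surely. By~\eqref{e.escape}, the counter escapes, and the limit is $T_+$. Bounded and monotone convergence in~\eqref{e.super} give $\E\,P_+=m_\ell$. So $a$ is a best response to~$b$. \qed

\part{The Passage to Brownian Boost}\label{p.two}

\section{The ODE pair and its conserved quantities}

{\bf Proof of Theorem~\ref{t.ode}: (1,2).} For positive differentiable $f$ and $g$, let $\theta=\log(f/g)$. Divide the two equations in~\eqref{e.ode} by $f(f^\rho+g^\rho)^2$ and $g(f^\rho+g^\rho)^2$. By~\eqref{e.rw}, they become
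\begin{equation}\label{e.logode}
 (\log f)'=-2h(\theta),\qquad(\log g)'=2h(-\theta).
\end{equation}
Since $h(t)+h(-t)=-2w(t)$, the second equation may be replaced by $\theta'=4w(\theta)$. By~\eqref{e.HG}, the system is therefore equivalent to the statement that
\begin{equation}\label{e.conserved}
 H(\theta(u))-u\quad\text{and}\quad\log f(u)-G(\theta(u))\quad\text{are constant}.
\end{equation}
So there is exactly one solution with $f(0)=1$ and $\theta(0)=-\log\xi$. It has $\theta(u)=H^{-1}(u-v)$ and the stated form for $f$. The form for $g=fe^{-\theta}$ follows from $G(t)-t=G(-t)$.

Under the substitution $S=e^{-\theta}$, the equation $\theta'=4w(\theta)$ is the equation for $S$ in Definition~\ref{d.fg}. With $J=S^\rho$, we have $r(\theta)=\frac{1-J}{1+J}$ and $w(\theta)=\frac{2\rho J}{(1+J)^2}$. The two integrands in that definition are thus $w(\theta)-r(\theta)=-h(\theta)$ and $w(\theta)+r(\theta)=-h(-\theta)$. Integrating~\eqref{e.logode} identifies $(f,g)$ with $(f_\rho,g_\rho)$. The formula for $(a_\rho,b_\rho)$ is an instance of~\eqref{e.rw}.

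{\bf (3).} As $u\to\pm\infty$, we have $\theta(u)\to\pm\infty$, so both right-hand sides in~\eqref{e.logode} tend to $\mp2$. This gives the decay. Since $H$ is odd, $g(v+u)=f(v-u)$, and the integrals agree. \qed

\section{The high-noise limit}

From now on, $\kappa\leq1/2$ and $\rho\leq1$. We will use the bounds
\begin{equation}\label{e.bounds}
 0<w\leq\rho/2,\qquad|(\log w)'|\leq1,\qquad|h|<1,\qquad0<h'\leq1.
\end{equation}
They follow from $w'=-\rho rw$, $h'=(1+\rho r)w$, and the case $\kappa=1$ of $|\kappa h|<1$.

\subsection{The discrete equilibria almost conserve both quantities}

The next lemma is the discrete form of~\eqref{e.conserved}.

\begin{lemma}\label{l.step}
For any ABMN solution and any $i\in\Z$,
\begin{enumerate}
\item $t_{i+1}-t_i=O(\kappa\rho)$ and $A(t_i)=O(\kappa\rho)$;
\item $H(t_{i+1})-H(t_i)=\kappa+O(\kappa^2)$ and $H(t_i)-H(L(t_i))=O(\kappa)$;
\item $\log M_{i+1}-\log M_i=G(t_{i+1})-G(t_i)+O(\kappa^2)$.
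\end{enumerate}
\end{lemma}

{\bf Proof: (1).} The definition of $A$ and~\eqref{e.bounds} give $A(t)=2\kappa w(t)e^{O(\kappa)}$ for all $t\in\R$. Now use $w\leq\rho/2$ and~\eqref{e.recursion}.

{\bf (2).} The function $w$ is even, and it varies by a factor $e^{O(\kappa)}$ on any interval of length $O(\kappa)$. So~\eqref{e.recursion} gives
\[
 t_{i+1}-t_i=4\kappa\,w(t)\,e^{O(\kappa)}\qquad\text{for every }t\in[t_i,t_{i+1}].
\]
Since $H'=1/(4w)$, the mean value theorem yields the first claim. The second follows in the same way, because $t_i-L(t_i)=A(t_i)=2\kappa w(t)e^{O(\kappa)}$ for every $t\in[L(t_i),t_i]$.

{\bf (3).} We have $h=h(t_i)+O(\kappa)$ on $[t_i,t_{i+1}]$. Equating the expressions that~\eqref{e.site} gives for $x_{i+1}$ at the sites $i$ and $i+1$, we obtain
\[
 \log\frac{M_{i+1}}{M_i}=\log\frac{1-\kappa h(t_i)}{1+\kappa h(t_{i+1})}=-2\kappa h(t_i)+O(\kappa^2).
\]
By~\eqref{e.HG} and the second part, $G(t_{i+1})-G(t_i)=-2\int_{t_i}^{t_{i+1}}hH'$ also equals $-2\kappa h(t_i)+O(\kappa^2)$. \qed

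\subsection{Scaled stakes}\leavevmode

{\bf Proof of Theorem~\ref{t.limit}(1).} Write $\epsilon=\kappa(1+|u|)$, and let $\theta$, $f$ and $g$ be as in Theorem~\ref{t.ode}. For the default solution, $L(t_0)=\theta(0)$ and $M_0=2\kappa e^{O(\kappa)}$. Sum Lemma~\ref{l.step}(2,3) over the $|i|$ steps between $0$ and $i$. Since $\kappa^2|i|=O(\epsilon)$, we obtain
\begin{align*}
 H(t_i)&=H(\theta(0))+\kappa i+O(\epsilon)=H(\theta(u))+O(\epsilon),\\
 \log\frac{M_i}{2\kappa}&=G(t_i)-G(t_0)+O(\epsilon).
\end{align*}
By \eqref{e.HG} and~\eqref{e.bounds}, each of the functions $t$, $\log w(t)$ and $G(t)$ has derivative at most $2H'(t)$ in absolute value. The first line thus shows that each changes by $O(\epsilon)$ between $t_i$ and $\theta(u)$. In particular, taking $u=0$, we have $G(t_0)=G(\theta(0))+O(\kappa)$. The second line and Theorem~\ref{t.ode}(2) now give
\[
 M_i=2\kappa f(u)e^{O(\epsilon)},\qquad N_i=e^{-t_i}M_i=2\kappa g(u)e^{O(\epsilon)},\qquad w(t_i)=w(\theta(u))e^{O(\epsilon)}.
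\]
Substituting into~\eqref{e.site} proves the four estimates.

Finally, $m_i=\int_{-\infty}^{\kappa(i+1)}\kappa^{-1}x_{\lfloor s/\kappa\rfloor}\dd s$. The integrand converges to $f(s)$. For small $\kappa$ it is at most $f(s)e^{1+|s|}$, which is integrable by Theorem~\ref{t.ode}(3). Dominated convergence gives the limit of $m_i$, and $n_i$ is treated in the same way. \qed

\subsection{Scaled gameplay}

By Theorem~\ref{t.ode}(2), the drift $R=R_\rho$ equals $r\circ H^{-1}$. It is therefore odd and increasing, with limits $\pm1$. It is $1$-Lipschitz, since $r'/H'=4w^2\leq1$.

{\bf Proof of Theorem~\ref{t.limit}: (2).} By Theorem~\ref{t.nash} and Lemma~\ref{l.site}, the counter steps right from $i$ with probability $\frac12(1+\kappa r_i)$, where $r_i:=r(t_i)=R(H(t_i))$. We first show that
\[
 \eta_\kappa:=\sup_{i\in\Z}|r_i-R(\kappa i)|\longrightarrow0\qquad\text{as }\kappa\searrow0.
\]
By~\eqref{e.battlefield}, $H(t_{-1})<0\leq H(t_0)$. Lemma~\ref{l.step}(2) thus gives $H(t_i)=\kappa i+O(\kappa(1+\kappa|i|))$. Fix $K\geq1$. If $\kappa|i|\leq K$, then $r_i-R(\kappa i)=O(\kappa K)$. If $\kappa|i|>K$ and $\kappa$ is small, then $H(t_i)$ and $\kappa i$ have the same sign and are at least $K/2$ in absolute value, so $|r_i-R(\kappa i)|\leq1-R(K/2)$. Letting $\kappa\searrow0$ and then $K\to\infty$ proves the claim.

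Let $U_0,U_1,\dots$ be independent and uniform on $[-1,1]$. Construct the counter, and a simple symmetric random walk $B$ from zero, by
\[
 X_{k+1}-X_k=\sgn(U_k+\kappa r_{X_k}),\qquad B_{k+1}-B_k=\sgn U_k .
\]
Given $U_0,\dots,U_{k-1}$, these steps differ with probability at most $\kappa/2$, and their difference has mean $\kappa r_{X_k}$. Hence
\[
 X_k=X_0+B_k+\kappa\sum_{j<k}r_{X_j}+Q_k,
\]
where $Q$ is a martingale with $\E\,Q_k^2\leq2\kappa k$. The process $Y_s=\kappa X_{s/\kappa^2}$ therefore satisfies
\[
 Y_s=z+\int_0^sR(Y_q)\dd q+\kappa B_{s/\kappa^2}+e_s,
\]
where, for each $\tau>0$,
\[
 \sup_{s\leq\tau}|e_s|\leq\kappa+\tau(\eta_\kappa+\kappa)+\kappa\max_{k\leq\lceil\tau/\kappa^2\rceil}|Q_k| .
\]
By Doob's inequality, the last term has second moment at most $8\kappa(\tau+\kappa^2)$. So $e\to0$ in probability, uniformly on compact intervals. By Donsker's theorem, $s\mapsto\kappa B_{s/\kappa^2}+e_s$ converges weakly to~$W$.

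Since $R$ is $1$-Lipschitz, Picard iteration shows that, for each continuous path $\omega$, the equation $\zeta_s=z+\int_0^sR(\zeta_q)\dd q+\omega_s$ has a unique continuous solution. By Gronwall's inequality, the map $\omega\mapsto\zeta$ is $e^\tau$-Lipschitz for the uniform norm on $[0,\tau]$. This map sends $\kappa B_{\cdot/\kappa^2}+e$ to $Y$, and $W$ to $Z$. Hence $Y$ converges weakly to $Z$.

{\bf (3).} Put $q=\exp\{\rho H^{-1}(u)\}$ and $U=8\rho^2u$. Then
\[
 R_\rho(u)=1-\frac2{q+1},\qquad q-q^{-1}+2\log q=U.
\]
So $R_\rho(u)$ depends only on $\rho^2u$. As $U\to\infty$, we have $q\sim U$, and hence $q=U-2\log U+o(1)$. Thus $2/(q+1)=2/U+4U^{-2}\log U+O(U^{-2})$, which gives the stated expansion. \qed

\subsection{The Mina margin}

This supplement compares a solution with its mirror image.

{\bf Proof of Theorem~\ref{t.margin}.} If $(a,b,m,n)$ is an ABMN solution, so is $i\mapsto(b_{-i},a_{-i},n_{-i},m_{-i})$. The two have reciprocal margins, so $\lambda_{\max}\geq1$.

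For the upper bound, take any solution and shift it so that $t_{-1}<0\leq t_0$. By~\eqref{e.recursion}, the sequence $i\mapsto-t_{-i}$ is also an orbit of the increasing bijection $\sigma$. Two orbits that are ordered at one index are ordered at every index. Since $t_{-1}\leq-t_{-1}$ and $-t_0\leq t_0$, we find that $t_{i-2}\leq-t_{-i}\leq t_i$ for all $i$. The function $F$ is decreasing by~\eqref{e.bounds}, so~\eqref{e.products} gives
\[
 \frac{x_{i+1}}{x_i}\leq\frac{y_{-i}}{y_{1-i}}\leq\frac{x_{i-1}}{x_{i-2}}.
\]
Thus $y_{-i}/x_{i+1}$ is non-decreasing in $i$, and $y_{-i}/x_{i-1}$ is non-increasing. With $\mu=y_0/\min\{x_{-1},x_1\}$, we obtain $y_{-i}\leq\mu x_{i+1}$ for $i\leq0$, and $y_{-i}\leq\mu x_{i-1}$ for $i\geq1$. Summing,
\begin{equation}\label{e.margin}
 \frac{\sum_iy_i}{\sum_ix_i}\leq\mu\Big(1+\frac{x_0+x_1}{\sum_ix_i}\Big).
\end{equation}
By Lemma~\ref{l.step}(1), $t_i=O(\kappa\rho(1+|i|))$ and $\log(x_0/y_0)=L(t_0)=O(\kappa\rho)$. Since $|h(t)|\leq\rho(1+|t|)/2$, it follows that $x_{i+1}/x_i=F(t_i)=e^{O(\kappa\rho)}$ whenever $|i|\leq1/(\kappa\rho)$. Hence $\mu=e^{O(\kappa\rho)}$, and $x_i=x_0e^{O(1)}$ throughout this range of $i$. The right-hand side of~\eqref{e.margin} is therefore $1+O(\kappa\rho)$. \qed

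\section*{Epilogue: Directions}

{\em Continuous time.} As in~\cite{BB}, Brownian Boost has been understood here through its discrete approximations. The arguments for Theorem~\ref{t.nash} may help with the problem, posed there, of solving the game directly for a class of non-anticipating strategies.

{\em The size of the margin.} The numerical values of $\lambda_{\max}-1$ reported in~\cite{BB} are far smaller than $\kappa\rho$. The recursion~\eqref{e.recursion} is a reversible discretization of $\theta'=4w(\theta)$ with analytic coefficients. It would be interesting to deduce from this that $\lambda_{\max}-1$ is exponentially small in $1/\kappa$.

\section*{Glossary of notation}

\begin{center}
\begin{tabular}{ll}
$a_i,\ b_i;\ \ m_i,\ n_i$ & stakes and mean net receipts of Maxine and Mina at site $i$\\
$x_i,\ y_i$ & payoff differences across the edge from $i-1$ to $i$\\
$M_i,\ N_i$ & the players' gains from winning, rather than losing, a turn at $i$\\
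$t_i,\ \theta(u)$ & logarithm of the stake ratio, on $\Z$ and on $\R$\\
$r,\ w,\ h$ & $\tanh(\rho t/2)$, its derivative, and $r-w$\\
$A,\ L,\ \sigma,\ F$ & the functions that carry a solution from one site to the next\\
$H,\ G$ & the functions in the conserved quantities~\eqref{e.conserved}
\end{tabular}
\end{center}

\end{document}
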